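\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bR}{\beta_{\mathrm R}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}

\title{When invariance-based randomization tests match the oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare randomization tests over compact groups with oracle tests that know the null distribution. For convex statistics and unimodal noise, we show that the randomization test is consistent whenever the oracle is, provided that random transforms shrink the signal. The signal does not have to be increased, the dimension is arbitrary, and the level may tend to zero. A counterexample shows that unimodality cannot be dropped. For Gaussian noise and small leverage, we give a necessary and sufficient condition for the consistency of an arbitrary statistic.

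We then allow the statistic to be chosen. In general statistical models, randomization tests detect everything the oracle detects if and only if the group has a small-set expansion property. In Gaussian models with small leverage, they attain the minimax risk up to a vanishing additive error, against every set of alternatives.
\end{abstract}

\tableofcontents

\section{Introduction}

A randomization test compares a statistic $f(X)$ with its values on randomly transformed copies of the data. It is valid under every distribution that is invariant under the transforms. We ask how much power this generality costs, relative to an oracle that knows the null distribution.

Our starting point is the main theorem of \citet{D}, for the model $X=s+N$ with signal $s$ and invariant noise $N$. Let $f$ be $\psi$-subadditive, meaning $\psi f(x+y)\le f(x)+f(y)$ with $\psi>0$. Suppose that $f(\pm N)\le t$, and that $f(Gs)\le\tilde t$ for a random transform $G$, with probability tending to one. The theorem states that the test is consistent at a fixed level if
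\begin{equation}\label{old}
f(s)>\psi^{-2}\tilde t+(\psi^{-2}+\psi^{-1})t .
\end{equation}
This condition is only sufficient. For sparse Gaussian means it misses the detection threshold by a factor of two, and for dense ones by a power of the dimension. That paper also leaves open vanishing levels, and models that are not of signal-plus-noise form.

Our contributions are the following.
\begin{enumerate}
\item {\bf Consistency at the oracle's threshold.} Theorem \ref{cons} replaces \eqref{old} by a finite-sample comparison with the oracle. For example, flip the signs of $n$ observations with symmetric unimodal noise, and use any even convex function of their mean. If the oracle has errors $a$ and $\beta$ of types I and II, then the level-$\alpha$ randomization test has type II error at most
\begin{equation}\label{flip}
\beta+\frac2\alpha\left(a+\frac{\log(5\sqrt n)}{\sqrt n}\right).
\end{equation}
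This holds in every dimension and for every signal, with no moment assumptions. For Gaussian scale mixtures, we also handle all levels with $\log(1/\alpha)=o(n)$.

\item {\bf A necessary and sufficient condition.} Theorem \ref{iff} characterizes consistency for arbitrary statistics when a quantity that we call leverage is small. In the example above, with iid Gaussian observations and at least $n$ random flips, the randomization and oracle $p$-values differ by $O(n^{-1/2}\log n)$ in expectation.

\item {\bf Optimality in general models.} Theorem \ref{gen} shows that an expansion property of the group determines whether every consistent oracle test can be replaced by a randomization test. Theorem \ref{gauss} bounds this expansion for all compact groups under Gaussian noise, and gives minimax optimality against arbitrary sets of alternatives.

\item {\bf Counterexamples.} One would like these comparisons to hold for all invariant noise. Propositions \ref{rad} and \ref{unif} show that they do not.
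\end{enumerate}

{\bf Some notations.} We write $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$, and $z(u)=\Phi^{-1}(1-u)$. The all-ones vector is $1_n$. In asymptotic statements every object may depend on an index $m\to\infty$, which we suppress, unless it is called fixed. All sets and functions are measurable.

\subsection{Related works}

\citet{LS} identified the most powerful tests of invariance against simple alternatives. \citet{H} showed that a randomization test matches a deterministic one when the randomization distribution converges. Theorem \ref{iff} is a dimension-free result of this type.

The closest work is \citet{D}, from which we take the framework and the reduction to the law of $f(Gs+N)$. \citet{KH} give sharp conditions for power one for a linear statistic in a location model. They call the randomized signal a \emph{leak}, and remove it by passing to special subgroups; \citet{K} extends this to the maxT method. We keep the full group and show that the leak is often harmless.

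Optimality is known in several specific problems. These include permutation scans \citep{ACTW}, two-sample and independence testing \citep{KBW}, and dense alternatives in regression with a Gaussian design of dimension $o(n^{1/2-\delta})$ \citep{GT}. Recently, \citet{KK} studied the optimal power of non-uniform permutations for a difference in means. \citet{CHB} showed that local permutation tests of conditional independence lose a constant factor to an oracle. Some of these results allow noise distributions that ours do not. To our knowledge, no earlier comparison for the full group holds uniformly over convex statistics, or over sets of alternatives, in arbitrary dimension.

Several of our tools are classical. Our notion of unimodality is adapted from \citet{Ka}. The leverage is a squared maximal correlation, and we compute it by the methods of \citet{Ge} and \citet{DKS}. The statistic in Theorem \ref{gen} is modeled on the degeneracy ordering of a graph \citep{MB}.

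\section{General framework}

\subsection{Setup}

A compact metrizable group $\G$, with Haar probability measure $Q$, acts linearly and continuously on a finite-dimensional real space $V$. We observe $X=s+N$, where $gN=_dN$ for all $g\in\G$, and test $s=0$. Let $G,G_1,\dots,G_K$ be iid from $Q$, independent of the data.

{\bf The two tests.} The randomization test rejects when
\[
\hat p=\frac{1+\#\{i\le K:f(G_iX)\ge f(X)\}}{K+1}\le\alpha .
\]
This is the test studied by \citet{D}. It has level $\alpha$ under every invariant distribution \citep{HG}. We assume $0<\alpha<1$ and $r:=\lfloor\alpha(K+1)\rfloor\ge1$, since for $r=0$ the test never rejects. Its type II error is $\bR$, and it is \emph{consistent} if $\bR\to0$.

The \emph{oracle test} rejects when $f(X)>t$, for a deterministic $t$. We let $a>0$ be an upper bound on its level $P(f(N)>t)$, and put $\beta=P(f(X)\le t)$. The oracle is consistent if $a+\beta\to0$.

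{\bf Unimodal noise.} Write $f=F\circ T$ with $T$ linear, such as a sample mean or the identity. The noise is \emph{unimodal} if there is a latent variable $M$ such that, given each value of $M$, the vector $N$ is invariant and $TN$ is log-concave. It is \emph{conditionally Gaussian} if $TN$ is moreover Gaussian given $M$. Degenerate distributions are allowed.

For sign flips, the noise is unimodal if the observations are independent and each is a mixture of symmetric log-concave distributions. They need not be identically distributed. This covers multivariate $t$ and Cauchy noise, which is also conditionally Gaussian. It also covers independent entries with arbitrary symmetric unimodal densities, since these are mixtures of uniform densities.

{\bf The leak.} Call a vector $v$ \emph{dominated} if, given each value of $M$, $F(v+TN)$ is stochastically no larger than $F(Ts+TN)$. A \emph{leak} is a function $\Lambda:\G\to[0,1]$ such that
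\[
\Lambda(g)<1\quad\Longrightarrow\quad Tgs=\Lambda(g)v\ \text{ for some dominated }v .
\]
We put $\bl=\E\Lambda(G)$. The main example is $Tgs=c(g)Ts$ for a scalar $c(g)$, as for sign flips and two-sample permutations. If $F$ is even and $TN$ is symmetric given $M$, then $\pm Ts$ are dominated, so $\Lambda=\min(|c|,1)$ is a leak.

\subsection{General consistency}

\begin{theorem}[Comparison with the oracle]\label{cons}
The following bounds hold for every $s,t,\alpha$ and $K$.
\begin{enumerate}
\item[(a)] {\bf Arbitrary noise.} Let $f$ be $\psi$-subadditive, $P(f(-N)>t)\le a$, and $0\le\lambda<\psi^2$. Then
\[
\bR\le P\Big(f(X)\le\frac{\psi+\lambda}{\psi^2-\lambda}\,t\Big)+a+\frac2\alpha\big[a+Q\{f(Gs)>\lambda f(s)\}\big].
\]
\item[(b)] {\bf Unimodal noise.} Let $F$ be convex and the noise unimodal. Then, for any leak,
\[
\bR\le\beta+\frac2\alpha\big[a+\bl\log(5/\bl)\big].
\]
\item[(c)] {\bf Conditionally Gaussian noise.} If in (b) the noise is conditionally Gaussian, then for $0\le\lambda<1$ and $2a\le\delta\le1/2$,
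\[
\bR\le\beta+2\delta+\frac2\alpha\Big[Q(\Lambda>\lambda)+\bar\Phi\big((1-\lambda)z(a/\delta)-\lambda z(\delta)\big)\Big].
\]
\end{enumerate}
\end{theorem}

See Section \ref{pfcons} for the proof. Part (a) is a rearrangement of the argument of \citet{D}, and contains that theorem for $f\ge0$. Indeed, with $\lambda=\tilde t/f(s)$, condition \eqref{old} reads $f(s)>(1+\psi)t/(\psi^2-\lambda)$. On the event $f(-N)\le t$, this gives $f(X)\ge\psi f(s)-t>(\psi+\lambda)t/(\psi^2-\lambda)$.

Part (a) inflates the critical value. Parts (b) and (c) do not, which matters when $f(N)$ fluctuates on a scale much smaller than $t$.

\begin{corollary}[Consistency whenever the oracle is consistent]\label{cor}
Let $F$ be convex and the oracle consistent. Then the randomization test is consistent in each of the following cases.
\begin{enumerate}
\item The noise is unimodal and $a+\bl\log(5/\bl)=o(\alpha)$. For fixed $\alpha$, this only asks that $\bl\to0$.
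\item The noise is conditionally Gaussian, $Q(\Lambda>\lambda)=o(\alpha)$ and $a^\gamma\le\alpha$, for some fixed $\lambda\in[0,1)$ and $0<\gamma<(1-\lambda)^2$.
\end{enumerate}
\end{corollary}

In the second case, the transforms may retain any fixed fraction $\lambda<1$ of the signal. The next result shows that unimodality cannot be removed, even for iid entries and the maximum norm.

\begin{proposition}[Failure without unimodality]\label{rad}
Let $n$ be odd and $p=(n+1)2^n$. Let $X=1_n\mu^\top+N$, where $N\in\R^{n\times p}$ has iid Rademacher entries. For any $\theta\in(0,1/n]$, set $\mu_j=\theta$ for $j\le2^n$ and $\mu_j=\theta/(2n)$ otherwise. Take $f(X)=\|1_n^\top X\|_\infty$ and flip the signs of the rows.

The oracle with $t=n$ has level zero and $\beta\le e^{-n}$. Yet, for every $K$, $\bR\ge0.23-\alpha-o(1)$ as $n\to\infty$.
\end{proposition}

See Section \ref{pfcounter} for the proof. Since $\theta$ can be arbitrarily small, multiplying the signal by a large constant does not help.

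\subsection{A necessary and sufficient condition}

Let $P_0$ be the null distribution. The \emph{leverage} of $T$ is the smallest $\kappa\in[0,1]$ such that
\begin{equation}\label{lev}
\int\Var_0\big(\E_0[\xi(X)\mid T(gX)]\big)\,dQ(g)\le\kappa\Var_0(\xi(X))\qquad\text{for all }\xi\in L^2(P_0).
\end{equation}
It measures how much a randomized copy of $T$ reveals about the data. We put $\omega=\kappa+1/K$.

\begin{lemma}[Gaussian leverage]\label{levg}
If $P_0=\N(0,I)$, the action is orthogonal, and $T=\Pi$ is an orthogonal projection, then $\kappa=\|\E\,G^{-1}\Pi G\|_\op$.
\end{lemma}

Any centered Gaussian noise and linear $T$ reduce to this case by whitening. For sign flips of $n$ iid Gaussian vectors and the sample mean, $\kappa=1/n$ in every dimension.

Let $N'$ be an independent copy of $N$, and define
\[
p^\circ=P\big(f(Gs+N')\ge f(X)\mid X\big),\qquad p^*=P\big(f(N')\ge f(X)\mid X\big).
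\]
Thus $p^*$ is the oracle $p$-value.

\begin{theorem}[Characterization of consistency]\label{iff}
Let $f=F\circ T$.
\begin{enumerate}
\item[(a)] For arbitrary $F$, we have $\E|\hat p-p^\circ|\le\sqrt\omega\,\log_2(16/\omega)$.
\item[(b)] If $F$ is convex and even, $TN$ is symmetric and log-concave, and $\Lambda$ is a leak for constant $M$, then $\E|p^\circ-p^*|\le2\bl$.
\item[(c)] Fix $\alpha$ and $K$, and let $\kappa\to0$. For arbitrary $F$, the randomization test is consistent if and only if
\[
P\big(f(Gs+N')\ge f(s+N)\big)\to0 .
\]
In the setting of (b), with $\bl\to0$, it is consistent if and only if some oracle test based on $f$ is consistent.
\end{enumerate}
\end{theorem}

Lemma \ref{levg} and Theorem \ref{iff} are proved in Section \ref{pfiff}.

\subsection{Optimal statistics and general models}\label{opt}

We now drop the signal-plus-noise structure. Let $\G$ act measurably on a standard Borel space, let $P_0$ be invariant, and let $T$ be any statistic. The alternatives form the class $\mathcal P_T$ of all $P$ such that $dP/dP_0$ is a function of $T$. This includes every model dominated by $P_0$ for which $T$ is sufficient. The leverage is still defined by \eqref{lev}. Define the \emph{return probability}
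\[
\rho(a)=\sup\Big\{P_0\big(T(GX)\in B\mid T(X)\in B\big):\ 0<P_0(T\in B)\le a\Big\},
\]
with $\sup\emptyset=0$. It is small when random transforms move the data out of every rare event determined by $T$.

\begin{theorem}[The cost of randomization]\label{gen}
Let $P_0(T\in B)\le a$.
\begin{enumerate}
\item[(a)] There is a statistic $f=F\circ T$ such that, for all $P\in\mathcal P_T$, $\alpha$ and $K$,
\[
\bR\le P(T\notin B)+4\rho(a)/\alpha .
\]
\item[(b)] Given $\alpha$ and $K$ with $a<r/K$, there is a statistic $f=F\circ T$ such that, for all $P\in\mathcal P_T$,
\[
\bR\le P(T\notin B)+2\omega/(r/K-a)^2 .
\]
\item[(c)] Conversely, let $0<c<\rho(a)$. There is a $P\in\mathcal P_T$ against which some test of level $a$ under $P_0$ has power one, while every test of level $\alpha$ under all invariant distributions has type II error at least $c-\alpha$.
\end{enumerate}
\end{theorem}

See Section \ref{pfgen} for the proof. Call a sequence of models \emph{lossless} if it has the following property. Whenever some tests have level under $P_0$ and maximal type II error tending to zero, for given sets of alternatives, then for every fixed $\alpha$ and $K$ some randomization tests are uniformly consistent against the same sets.

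\begin{corollary}\label{sse}
The models $\mathcal P_T$ are lossless if and only if $\rho(a)\to0$ for every sequence $a\to0$.
\end{corollary}

For Gaussian noise, we can bound $\rho$ by following one signal vector at a time. Let $X\sim\N(s,I)$, with an orthogonal action and with $s$ in a subspace $W$ of dimension $d\ge1$. Let $T=\Pi$ be the projection onto $W$, and put
\[
\eta(\lambda)=\sup_{v\in W,\ \|v\|=1}Q\big(\|\Pi Gv\|>\lambda\big).
\]

\begin{theorem}[Minimax optimality against arbitrary alternatives]\label{gauss}
Consider any test of $s=0$, with level $a$ and type II error $\beta(s)$.
\begin{enumerate}
\item[(a)] There is a statistic $f$ such that, for all $s\in W$, $\lambda\in[0,1)$, $\alpha$ and $K$,
\[
\bR(s)\le\beta(s)+\frac4\alpha\Big[a^{(1-\lambda)/(1+\lambda)}+\eta(\lambda)\Big].
\]
\item[(b)] If $a=\alpha$, then for each $K$ there is a statistic $f$ such that, for all $s\in W$,
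\[
\bR(s)\le\beta(s)+4(\omega/\alpha^2)^{1/3}.
\]
\item[(c)] The models $\{\N(s,I):s\in W\}$ are lossless if $\eta(\lambda)\to0$ for every sequence $\lambda\to1$ with $\lambda<1$. They are lossless only if this holds for those sequences with $(1-\lambda)\sqrt d\to0$. The two conditions coincide for bounded $d$.
\end{enumerate}
\end{theorem}

See Section \ref{pfgauss} for the proof. By (b), for \emph{every} set of alternatives in $W$, the minimax type II error of level-$\alpha$ randomization tests is within $4(\omega/\alpha^2)^{1/3}$ of that of all level-$\alpha$ tests. One does not need to know the minimax rate to conclude this. The statement does not extend to all log-concave noise.

\begin{proposition}[Failure for uniform noise]\label{unif}
Let $X=1_n\mu^\top+N$, where $N\in\R^{n\times p}$ has iid uniform entries on $[-1,1]$ and $p=n^4$. Consider the alternatives $\mu\in\{\pm n^{-4}\}^p$. Some test has level zero and type II error at most $e^{-n/2}$ against each of them. Every test of level $\alpha$ under all distributions invariant to row sign flips has power at most $\alpha+n^{-2}$ against one of them.
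\end{proposition}

See Section \ref{pfcounter} for the proof.

\subsection{Review of tools}\label{tools}

{\bf Convexity.} A log-concave vector $Y$ satisfies
\[
P(Y\in C)\ge P(Y\in A)^{1-\lambda}P(Y\in B)^\lambda
\]
whenever $A,B$ are nonempty convex sets, $\lambda\in[0,1]$, and $C\supset(1-\lambda)A+\lambda B$. Log-concavity is preserved by linear maps \citep{Bo}. If $Y$ is Gaussian and $A,B$ have positive probability, then \citep{Eh}
\[
\Phi^{-1}P(Y\in C)\ge(1-\lambda)\Phi^{-1}P(Y\in A)+\lambda\Phi^{-1}P(Y\in B).
\]
If $Y$ is symmetric and log-concave and $A$ is symmetric and convex, then $u\mapsto P(u+Y\in A)$ is even and log-concave. It is therefore nonincreasing along rays from the origin, which is the inequality of \citet{An}.

{\bf Hermite expansions.} For a standard normal $Y$ in $W$, square-integrable functions decompose orthogonally as $h=\sum_{k\ge0}h_k$, where $h_k$ is identified isometrically with a symmetric tensor in $\Sym^kW$; see \citet{Ja}. Conditioning on an orthogonal projection $\Pi Y$ acts on $h_k$ as $\Pi^{\otimes k}$. If $Y'$ is standard normal and jointly Gaussian with $Y$, and $L=\E Y'Y^\top$, then
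\[
\E h(Y)h(Y')=\sum_k\langle h_k,L^{\otimes k}h_k\rangle .
\]
Hypercontractivity \citep{Ne} gives $\sum_k\lambda^k\|h_k\|^2\le\|h\|_{L^{1+\lambda}}^2$ for $\lambda\in[0,1]$.

{\bf A complete class.} For every test of $s=0$ based on $Y\sim\N(s,I)$, there is a nonrandomized test with the same size and at least the same power at every $s$. Its acceptance region can be taken convex \citep{Bi,MT}.

\section{Examples}

\subsection{Detecting dense and sparse vectors}

We observe $X_i=\mu+N_i\in\R^p$ for $i\le n$, with independent symmetric noise vectors, and take $TX=n^{-1/2}\sum_iX_i$. Flipping signs $b_1,\dots,b_n$ multiplies $Ts$ by their mean $\bar b$. For even $F$, we may therefore take $\Lambda=|\bar b|$, and
\[
\bl\le n^{-1/2},\qquad Q(\Lambda>\lambda)\le2e^{-n\lambda^2/2}.
\]
Theorem \ref{cons}(b) gives \eqref{flip}. For conditionally Gaussian noise, let $n\to\infty$ and $\log(1/\alpha)=o(n)$. By Corollary \ref{cor}, the test is consistent whenever the oracle is consistent with $a\le\alpha^{1+\epsilon}$, for some fixed $\epsilon>0$. For iid Gaussian vectors with any covariance and $K\ge n$, Theorem \ref{iff} gives $\E|\hat p-p^*|=O(n^{-1/2}\log n)$.

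{\bf Dense vectors.} Take $F=\|\cdot\|_2$, standard normal noise, fixed $\alpha$, and $n,p\to\infty$. Condition \eqref{old} requires $n\|\mu\|_2^2\ge(4-o(1))p$. By \eqref{flip}, it is enough that $n\|\mu\|_2^2/\sqrt p\to\infty$, which is the minimax condition \citep{IS}.

{\bf Sparse vectors.} Take $F=\|\cdot\|_\infty$. Suppose each noise coordinate is sub-Gaussian with variance proxy one, with any dependence between coordinates. If $n\to\infty$, $p/\alpha\to\infty$ and $\log(1/\alpha)=o(n)$, then for fixed $\epsilon>0$ the test is consistent when
\[
\|\mu\|_\infty\ge(1+\epsilon)\sqrt{2\log(p/\alpha)/n}.
\]
To see this, take $t=(1+\epsilon/2)\sqrt{2\log(p/\alpha)}$. A union bound gives $a=2\alpha(\alpha/p)^\epsilon=o(\alpha)$, and $f(X)\ge\sqrt n\|\mu\|_\infty-O_P(1)$. Now apply Theorem \ref{cons}(a) with a small fixed $\lambda$. For standard normal noise and fixed $\alpha$ the constant is optimal \citep{IS}, whereas \eqref{old} needs twice this signal.

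\subsection{Detecting low-rank matrices}

Let $X=\theta uv^\top+N\in\R^{n\times p}$, with unit vectors $u,v$, standard normal noise, and $n/p\to c\in(0,\infty)$. Suppose $\|v\|_\infty\to0$ and fix $\alpha$. Use the operator norm, and rotate the columns independently.

\citet{D} shows that $\|Gs\|_\op\le(1+o_P(1))(1+\sqrt{p/n})\,\theta\|v\|_\infty$. So Theorem \ref{cons}(a) applies with any fixed $\lambda\in(0,1)$ and $t=(1+o(1))(\sqrt n+\sqrt p)$. For $\theta=(1+\epsilon)(np)^{1/4}$, the ratio $\|X\|_\op/t$ has a limit above one \citep{BN}. Larger $\theta$ are covered by Anderson's inequality. The test is thus consistent down to the spectral threshold $(np)^{1/4}$. Condition \eqref{old} requires about $2(\sqrt n+\sqrt p)$, which is at least four times as large.

\subsection{Detection in linear regression}

Let $Y=D\gamma+N\in\R^n$, with a fixed design $D$ and standard normal noise. Here $W$ is the column space of $D$ and $\Pi$ is the hat matrix. For sign flips, $\E\,G^{-1}\Pi G$ is the diagonal part of $\Pi$, so $\kappa=\max_i\Pi_{ii}$ is the usual maximal leverage.

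If it tends to zero and $K\to\infty$, Theorem \ref{gauss}(b) shows that sign-flip tests asymptotically attain the minimax risk at every fixed level, against every set of coefficient vectors. No condition on the correlations between features is needed. This settles, for such designs and a suitable statistic, the question of optimality in sparse regression raised by \citet{D}.

For rotations, $\|\Pi Gv\|^2$ has a beta distribution with mean $d/n$ and variance $O(1/n)$. By Theorem \ref{gauss}(c), the models are then lossless as soon as $n\to\infty$ and $\limsup d/n<1$.

\subsection{Two-sample testing}

Consider samples of sizes $n$ and $n'$ from a location family, with permutations. Let $TX=w^\top X$, where the unit vector $w$ is proportional to the contrast between the sample means. The common mean does not affect the test, and $Tgs=(w^\top gw)Ts$. Moreover, $\E\,Gww^\top G^\top$ is the centering matrix divided by $n+n'-1$. For symmetric log-concave noise and even convex $F$, Theorem \ref{cons}(b) therefore applies with $\bl\le(n+n'-1)^{-1/2}$. For Gaussian noise, $\kappa=1/(n+n'-1)$.

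{\bf Beyond location families.} Under the null, let all observations be iid from any given distribution. Under the alternative, let the second sample be unchanged and independent of the first, and let the first sample $T$ have any joint density with respect to its null distribution. In the Hoeffding decomposition of $\xi$, conditioning on $T(GX)$ keeps the terms indexed by subsets of a random set of $n$ indices. A nonconstant term is kept with probability at most $n/(n+n')$, so $\kappa\le n/(n+n')$. By Theorem \ref{gen}(b), when $n'/n\to\infty$ and $K\to\infty$, a permutation test of level $\alpha$ asymptotically matches every nonrandomized goodness-of-fit test of fixed level $a<\alpha$.

\section{Discussion}

Several questions remain open.
\begin{enumerate}
\item Corollary \ref{sse} is an exact criterion for the class $\mathcal P_T$. For the smaller class of Gaussian shifts, the two conditions in Theorem \ref{gauss}(c) differ when $d\to\infty$, and we have not closed this gap.
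\item Theorems \ref{cons} and \ref{iff} apply to the analyst's own statistic. The statistics in Section \ref{opt} depend on $P_0$, and we do not know how to compute them efficiently. The resulting tests remain valid under every invariant distribution.
\item We have bounded the leverage only for Gaussian noise and for subsamples of iid data. Other bounds would extend the reach of Theorem \ref{iff}.
\end{enumerate}

\section{Appendix}

Put $\pi(x)=Q(f(Gx)\ge f(x))$ and $w_K(q)=P(\mathrm{Bin}(K,q)\ge r)$. The test accepts exactly when at least $r$ of the values $f(G_iX)$ are at least $f(X)$. Since $\alpha(K+1)/2\le r\le K$, Markov's inequality gives
\begin{equation}\label{w}
\bR=\E\,w_K(\pi(X)),\qquad q^K\le w_K(q)\le2q/\alpha .
\end{equation}
On the event $f(X)\ge c$ we have $\pi(X)\le P(f(GX)\ge c\mid X)$. In the signal-plus-noise model, conditioning on $G$ shows that $GX=_dGs+N$. Hence, for every real $c$,
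\begin{equation}\label{red}
\bR\le P(f(X)<c)+\frac2\alpha P(f(Gs+N)\ge c).
\end{equation}
The same holds with $<$ and $\ge$ replaced by $\le$ and $>$. This reduction is standard; compare \citet{D} and \citet{KBW}.

\subsection{Proof of Theorem \ref{cons} and Corollary \ref{cor}}\label{pfcons}

{\bf Part (a).} Let $c=\psi^{-1}(\lambda f(s)+t)$. By subadditivity,
\[
P(f(Gs+N)>c)\le a+Q\{f(Gs)>\lambda f(s)\}.
\]
If $f(-N)\le t$, then $\psi f(s)\le f(X)+t$. If also $f(X)\le c$, then
\[
\psi^2f(X)\le\lambda\psi f(s)+\psi t\le\lambda f(X)+(\lambda+\psi)t .
\]
The second form of \eqref{red} now gives the claim.

\medskip
{\bf Interpolation.} The randomized signal lies between zero and a dominated vector. The next lemma uses this to compare the three corresponding probabilities.

\begin{lemma}\label{int}
Let $F$ be convex, $TN$ log-concave, and $\Lambda$ a leak for constant $M$. Let $x=P(f(N)<c)$ and $y=P(f(X)\le c)>0$. Then
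\begin{equation}\label{key}
P(f(Gs+N)\ge c)\le1-x+\bl\log(e/y).
\end{equation}
If $TN$ is Gaussian, $x>0$ and $\Lambda(g)<1$, then
\begin{equation}\label{keyg}
P(f(gs+N)\ge c)\le\bar\Phi\big((1-\Lambda(g))\Phi^{-1}(x)+\Lambda(g)\Phi^{-1}(y)\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $x>0$. Fix $g$ with $\ell=\Lambda(g)<1$, and write $Tgs=\ell v$ with $v$ dominated. Consider the convex sets $A=\{u:F(u)<c\}$ and $B=\{u:F(v+u)\le c\}$. Then $P(TN\in A)=x$ and $P(TN\in B)\ge y$. For $u_0\in A$ and $u_1\in B$,
\[
F\big(\ell v+(1-\ell)u_0+\ell u_1\big)\le(1-\ell)F(u_0)+\ell F(v+u_1)<c .
\]
Thus $\{u:F(Tgs+u)<c\}$ contains $(1-\ell)A+\ell B$. Ehrhard's inequality gives \eqref{keyg}, and log-concavity gives
\[
P(f(gs+N)\ge c)\le1-x^{1-\ell}y^\ell\le(1-x^{1-\ell})+(1-y^\ell)\le1-x+\ell\log(e/y).
\]
The last bound is trivial if $\Lambda(g)=1$. Averaging over $g$ proves \eqref{key}.
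\end{proof}

{\bf Part (b).} Fix $\delta>0$ and condition on $M$. Let $a_M$ and $\beta_M$ be the conditional errors of the oracle. We claim that the conditional type II error of the randomization test is at most
\begin{equation}\label{cond}
\beta_M+\delta+\frac2\alpha\big[a_M+\bl\log(e/\delta)\big]
\end{equation}
for $\delta\le1$. This is trivial if $\beta_M+\delta\ge1$. Otherwise, let $c$ be the $(\beta_M+\delta)$-quantile of $f(X)$, so that
\[
P(f(X)<c\mid M)\le\beta_M+\delta\le P(f(X)\le c\mid M).
\]
The second inequality forces $c>t$. In Lemma \ref{int} we therefore have $x\ge1-a_M$ and $y\ge\delta$, and \eqref{red} and \eqref{key} give \eqref{cond}.

Average over $M$ and take $\delta=\bl$, or let $\delta\downarrow0$ if $\bl=0$. Since $\bl\le(2/\alpha)(\bl/2)$ and $e^{3/2}<5$, part (b) follows.

\medskip
{\bf Part (c).} By Markov's inequality, $a_M\le a/\delta$ outside an event of probability at most $\delta$. When $a_M\le a/\delta$, choose $c$ as above. Then $\Phi^{-1}(x)\ge z(a/\delta)\ge0$ and $\Phi^{-1}(y)\ge-z(\delta)$, where $z(\delta)\ge0$. For $\Lambda(g)\le\lambda$, the right side of \eqref{keyg} is thus at most $\bar\Phi((1-\lambda)z(a/\delta)-\lambda z(\delta))$. Apply \eqref{red} conditionally on $M$ and average.

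\medskip
{\bf Corollary \ref{cor}.} The first case is immediate from (b). In the second, fix $\delta$. As $a\to0$, the term involving $\bar\Phi$ in (c) equals $a^{(1-\lambda)^2+o(1)}=o(\alpha)$. Hence $\limsup\bR\le2\delta$ for every small $\delta$. \qed

\subsection{Proof of Lemma \ref{levg} and Theorem \ref{iff}}\label{pfiff}

Let $\mathsf P_g$ be conditional expectation given $T(gX)$ under $P_0$, an orthogonal projection in $L^2(P_0)$.

{\bf Lemma \ref{levg}.} Put $\Pi_g=g^{-1}\Pi g$. On the Hermite component of degree $k\ge1$, the operator $\mathsf P_g$ acts as $\Pi_g^{\otimes k}\preceq\Pi_g\otimes I^{\otimes(k-1)}$. Hence $\E\|\mathsf P_G\xi\|^2\le\|\E\,\Pi_G\|_\op\|\xi\|^2$ for centered $\xi$. Equality holds for a suitable linear $\xi$. \qed

\begin{lemma}\label{var}
Let $\xi_g=h(g,T(gX))$ with $h$ bounded. Then $\Var_0(\int\xi_g\,dQ)\le\kappa\int\Var_0(\xi_g)\,dQ$.
\end{lemma}

\begin{proof}
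Center each $\xi_g$ and put $\xi=\int\xi_g\,dQ$. Since $\mathsf P_g\xi_g=\xi_g$, Cauchy--Schwarz and \eqref{lev} give
\[
\|\xi\|^2=\int\langle\mathsf P_g\xi,\xi_g\rangle\,dQ\le\sqrt\kappa\,\|\xi\|\Big(\int\|\xi_g\|^2dQ\Big)^{1/2}.\qedhere
\]
\end{proof}

{\bf Part (a).} We may assume $\omega<1$. Let $\nu$ be the law of $f(Gs+N)$, let $\hat\nu$ be the empirical measure of the values $f(G_iX)$, and put $D=\hat\nu-\nu$. For a Borel set $C$, apply Lemma \ref{var} to $1\{F(Tgs+TgN)\in C\}$, viewed as a function of $N$. Adding the conditional binomial variance gives
\begin{equation}\label{D}
\E D(C)^2\le\kappa\nu(C)+\nu(C)/K=\omega\nu(C).
\end{equation}
Let $t_j$ be the $j2^{-L}$-quantile of $\nu$, for $0<j<2^L$. These points split the line into open intervals of mass at most $2^{-L}$. By monotonicity,
\[
\sup_u|D(-\infty,u)|\le2^{-L}+\max_j|D(-\infty,t_j)|+\max_j|D(-\infty,t_j]| .
\]
We bound each maximum by the usual dyadic argument. Denote its nested sets by $C_j$, with $C_0=\emptyset$ and $C_{2^L}=\R$. Each $C_j$ with $j<2^L$ is a disjoint union of sets $C_{(i+1)2^l}\setminus C_{i2^l}$, with at most one for each $l=0,\dots,L-1$. For fixed $l$ these sets are disjoint. By \eqref{D}, the largest $|D|$ among them has expectation at most $\sqrt\omega$. Hence
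\[
\E\sup_u|D(-\infty,u)|\le2^{-L}+2L\sqrt\omega .
\]
Finally, $p^\circ=\nu[f(X),\infty)$ and $|\hat p-\hat\nu[f(X),\infty)|\le1/(K+1)\le\sqrt\omega$. Taking $L=\lceil\frac12\log_2(1/\omega)\rceil$ gives the claim.

\medskip
{\bf Part (b).} The sets $\{F<c\}$ are symmetric and convex, so Anderson's inequality gives $p^\circ\ge p^*$. Let $U$ be the distribution function of $f(X)$, evaluated at $f(X)$. Taking $c=f(X)$ in \eqref{key} gives $p^\circ-p^*\le\bl\log(e/U)$. Since $P(U\le u)\le u$, we have $\E\log(e/U)\le2$.

\medskip
{\bf Part (c).} By \eqref{w}, consistency is equivalent to $\E\pi(X)\to0$. Letting the number of draws tend to infinity in (a) shows that $\E|\pi(X)-p^\circ|\le\sqrt\kappa\log_2(16/\kappa)\to0$. So consistency is equivalent to $\E p^\circ\to0$, which is the first claim.

In the setting of (b), this is equivalent to $\E p^*\to0$. For any oracle test, $\E p^*\le a+\beta$. Conversely, suppose $\E p^*\le\epsilon^2$ with $0<\epsilon<1$, and let $t$ be the $(1-\epsilon)$-quantile of $f(N)$. The oracle then has level at most $\epsilon$. Since $P(f(N')\ge t)\ge\epsilon$, we also have $\epsilon\beta\le\E p^*$, so $\beta\le\epsilon$. \qed

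\subsection{Proof of Theorem \ref{gen} and Corollary \ref{sse}}\label{pfgen}

For a set $C$, write $b_C=P_0(T\in C)$ and $q_C(x)=Q(T(Gx)\in C)$. The function $q_C$ is invariant, and $\E_0q_C=b_C$. Replacing $X$ by $GX$ shows that
\begin{equation}\label{inv}
\E_0[h(X)1\{T\in C\}]=\E_0[h(X)q_C(X)]\qquad\text{for bounded invariant }h .
\end{equation}

The indicator of $B$ may be a poor statistic, because some points of $B$ return to $B$ often. We repeatedly give such points a higher score.

\begin{lemma}\label{peel}
Let $w:[0,1]\to[0,1]$ and $\Delta>0$ satisfy $\E_0[q_Cw(q_C)]\le\Delta b_C$ for all $C\subset B$. Then there is a statistic $f=F\circ T$ with
\[
\E_P[w(\pi(X))1\{T\in B\}]\le2\Delta\qquad\text{for all }P\in\mathcal P_T .
\]
\end{lemma}

\begin{proof}
Set $B_0=B$, $q_j=q_{B_j}$, and
\[
B_{j+1}=\big\{\tau\in B_j:\ \E_0[w(q_j)\mid T=\tau]>2\Delta\big\}.
\]
By \eqref{inv},
\[
2\Delta\,b_{B_{j+1}}\le\E_0[w(q_j)1\{T\in B_j\}]=\E_0[q_jw(q_j)]\le\Delta\,b_{B_j}.
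\]
So the event $\{T\in\bigcap_jB_j\}$ is null under $P_0$, and under every $P\in\mathcal P_T$.

Let $F=\sum_{j\ge0}2^{-j}1_{B_j}$. If $T(x)\in B_j\setminus B_{j+1}$, then $f(gx)\ge f(x)$ exactly when $T(gx)\in B_j$. Hence $\pi(x)=q_j(x)$. Since $dP/dP_0$ is a function of $T$, conditioning on $T$ gives
\[
\E_P\big[w(\pi(X))1\{T\in B_j\setminus B_{j+1}\}\big]\le2\Delta\,P(T\in B_j\setminus B_{j+1}).
\]
Sum over $j$.
\end{proof}

{\bf Part (a).} The claim is trivial if $b_B=0$. Otherwise $\rho(a)\ge\E_0q_B^2/b_B>0$. By \eqref{inv}, for $C\subset B$,
\[
\E_0q_C^2=P_0\big(T(X)\in C,\ T(GX)\in C\big)\le\rho(a)b_C .
\]
Apply Lemma \ref{peel} with $w(q)=q$ and $\Delta=\rho(a)$, and then \eqref{w}.

\medskip
{\bf Part (b).} For $C\subset B$ we have $b_C\le a<r/K$. Markov's inequality for $(\mathrm{Bin}(K,q)/K-b_C)^2$ gives
\[
w_K(q)\le\frac{(q-b_C)^2+q/K}{(r/K-a)^2}.
\]
Lemma \ref{var} gives $\Var_0(q_C)\le\kappa b_C$. As $q_C\le1$, it follows that $\E_0[q_Cw_K(q_C)]\le\omega b_C/(r/K-a)^2$. Apply Lemma \ref{peel} with $w=w_K$, and then \eqref{w}.

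\medskip
{\bf Part (c).} Choose $C$ with $0<b_C\le a$ such that $P=P_0(\,\cdot\mid T\in C)$ satisfies $\E_Pq_C>c$. The test that rejects when $T\in C$ has power one against $P$. The distribution with $P_0$-density $q_C/b_C$ is invariant. So a test $\phi$ of level $\alpha$ under all invariant distributions satisfies
\[
\alpha\ge\E_0[\phi q_C]/b_C\ge\E_P[\phi q_C]\ge c-\E_P[1-\phi].
\]

{\bf Corollary \ref{sse}.} By sufficiency, an oracle test may be written as $\phi(T)$. Passing to $B=\{\phi>1/2\}$ at most doubles both errors, so (a) gives one direction. If $\rho(a)>c>0$ along a subsequence while $a\to0$, then (c) with $\alpha=c/2$ gives the other. \qed

\subsection{Proof of Theorem \ref{gauss}}\label{pfgauss}

The alternatives belong to $\mathcal P_\Pi$. By sufficiency and the complete class theorem in Section \ref{tools}, we may replace any given test by one that rejects when $\Pi X\in B$.

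{\bf Part (a).} By Theorem \ref{gen}(a), it is enough to prove that
\begin{equation}\label{rho}
\rho(a)\le a^{(1-\lambda)/(1+\lambda)}+\eta(\lambda).
\end{equation}
Let $L_g$ be the restriction of $\Pi g$ to $W$, and let $A_k=\E L_G^{\otimes k}$ act on $\Sym^kW$. Since $L_g^\top=L_{g^{-1}}$ and $G^{-1}=_dG$, the operator $A_k$ is self-adjoint. Put
\[
m_k=\sup_{v\in W,\ \|v\|=1}\E\|L_Gv\|^k\le\lambda^k+\eta(\lambda).
\]
For a unit vector $v\in W$ and iid Haar elements $G_1,\dots,G_j$, successive conditioning gives
\[
\|A_k^jv^{\otimes k}\|=\big\|\E(L_{G_j}\cdots L_{G_1}v)^{\otimes k}\big\|\le\E\|L_{G_j}\cdots L_{G_1}v\|^k\le m_k^j .
\]
The tensors $v^{\otimes k}$ span $\Sym^kW$. Hence every $h\in\Sym^kW$ satisfies $\|A_k^jh\|\le C_hm_k^j$, with $C_h$ independent of $j$. Taking $h$ to be an eigenvector and letting $j\to\infty$ shows that all eigenvalues have modulus at most $m_k$. By self-adjointness, $\|A_k\|_\op\le m_k$.

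Now let $h=1_C$ for $C\subset W$. Under $P_0$, the vectors $\Pi gX$ and $\Pi X$ are standard normal in $W$, with cross-covariance $L_g$. The Hermite expansion and hypercontractivity give
\[
P_0(\Pi X\in C,\ \Pi GX\in C)=\sum_k\langle h_k,A_kh_k\rangle\le\sum_k(\lambda^k+\eta(\lambda))\|h_k\|^2\le b_C^{2/(1+\lambda)}+\eta(\lambda)b_C .
\]
Dividing by $b_C\le a$ proves \eqref{rho}.

\medskip
{\bf Part (b).} Let $\epsilon=(\omega/\alpha^2)^{1/3}$. We may assume $\epsilon<1/4$. Multiply the given test by $1-2\epsilon$, before replacing it by a nonrandomized one. Its level becomes at most $a'=\alpha(1-2\epsilon)$, and its type II error grows by at most $2\epsilon$. Since $r/K\ge\alpha-1/K$ and $1/K\le\omega\le\alpha\epsilon$, we have $r/K-a'\ge\alpha\epsilon$. Theorem \ref{gen}(b) adds at most $2\omega/(\alpha\epsilon)^2=2\epsilon$.

\medskip
{\bf Part (c).} Given $a\to0$, let $\lambda\to1$ so slowly that $a^{(1-\lambda)/2}\to0$. Then (a) proves sufficiency.

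For necessity, let $(1-\lambda)\sqrt d\to0$, and suppose $\eta(\lambda)>c>0$ along a subsequence. Choose a unit $v\in W$ such that $E=\{g:\|\Pi gv\|>\lambda\}$ has $Q(E)>c$. Choose $R$ with $R^2/\sqrt d\to\infty$ and $R^2(1-\lambda)\to0$. The chi-squared test on $\Pi X$ separates zero from $\Theta=\{s\in W:\|s\|\ge\lambda R\}$, with both errors tending to zero.

The law of $RGv+N$ is invariant. So a randomization test of level $\alpha=c/2$ has average power at most $1/2$ against the signals $Rgv$, $g\in E$. For $g\in E$, the signal $R\Pi gv$ lies in $\Theta$. It is within distance $R\sqrt{1-\lambda^2}\to0$ of $Rgv$, so the two normal distributions are $o(1)$ apart in total variation. The test therefore has power at most $1/2+o(1)$ at some point of $\Theta$. \qed

\subsection{Proofs of Propositions \ref{rad} and \ref{unif}}\label{pfcounter}

{\bf Proposition \ref{rad}.} Always $f(N)\le n$. The oracle rejects if some column of $N$ equals $1_n$, which fails with probability $(1-2^{-n})^p\le e^{-n}$.

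Let $E$ be the event that none of the first $2^n$ columns of $N$ equals $1_n$, so $P(E)\to1/e$. On $E$, the first $2^n$ column sums of $X$ lie in $[-n,n-2+n\theta]$, and the others in $[-n,n+\theta/2]$. Thus $f(X)\le n+\theta/2$.

Fix a sign vector $b\ne\pm1_n$, and let $\sigma$ be the sign of the odd integer $\sum_ib_i$. If one of the first $2^n$ columns of $N$ equals $\sigma b$, then the statistic after flipping by $b$ is at least
\[
\Big|\sum_ib_i(\theta+\sigma b_i)\Big|=n+\theta\Big|\sum_ib_i\Big|\ge n+\theta .
\]
Given $E$, these columns are iid uniform on $2^n-1$ patterns, so this occurs with probability at least $1-1/e$. Hence
\[
\alpha+\bR\ge\E\hat p\ge\E\pi(X)\ge e^{-1}(1-e^{-1})-o(1),
\]
and $e^{-1}(1-e^{-1})>0.23$. \qed

\medskip
{\bf Proposition \ref{unif}.} Put $\delta=n^{-4}$. Rejecting when $\max_{i,j}|X_{ij}|>1$ gives level zero and type II error $(1-\delta/2)^{np}\le e^{-n/2}$.

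Now draw $\mu$ uniformly from $\{\pm\delta\}^p$. The columns of $X$ are then iid with density
\[
2^{-n-1}\Big(\prod_i1\{|x_i-\delta|\le1\}+\prod_i1\{|x_i+\delta|\le1\}\Big).
\]
This equals $2^{-n}$ if all $|x_i|\le1-\delta$. If exactly one entry has $|x_i|>1-\delta$, it equals $2^{-n-1}1\{|x_i|\le1+\delta\}$. Let $E$ be the event that every column has at most one such entry. On $E$ the density depends only on absolute values, so the law of $X$ given $E$ is invariant under sign flips.

Given $\mu$, the entries exceed $1-\delta$ in absolute value independently, each with probability $\delta$. Hence $P(E^c)\le pn^2\delta^2=n^{-2}$, and the average power is at most $\alpha+n^{-2}$. \qed

\end{document}
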